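\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bz}{{\mathbf 0}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\otimes}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lest}{\leq_{st}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
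\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[Minimal free resolutions of shift modules]{Shift modules, their minimal
free resolutions, and their local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad extended the Eliahou-Kervaire resolution to shift modules which are
rear torsion-free. We remove this hypothesis: we give the minimal free
resolution of every shift module, with a closed formula for the differential,
over any field and in finitely or countably many variables. We also determine
exactly which multigraded modules obey the resulting formula for the Betti
numbers. As applications we describe all Betti tables of finitely generated
shift modules, find the least degree from which such a module is expanded, and
show that duality of shift modules exchanges syzygies and local cohomology.
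\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few classes of modules come with a minimal free resolution that one can write
down. The model case is that of stable monomial ideals, due to Eliahou and
Kervaire \cite{EK}. Their resolution has been derived from Koszul cycles
\cite{AH}, and has been carried over to ideals with linear quotients \cite{HT},
to modules with initially linear syzygies \cite{Sk} and, at the cost of
minimality, to modules with a Pommaret basis \cite{Sei,AFSS}.

Fl{\o}ystad \cite{Fl} placed the strongly stable ideals in an abelian category,
the shift modules. It contains the kernel and cokernel of every multigraded map
between finite sums of such ideals, and it carries a duality. In
\cite[Theorem 14.6]{Fl} he gives an Eliahou-Kervaire resolution for the shift
modules which are \emph{rear torsion-free}. This condition does not survive
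taking cokernels or duals. It fails for $S/I$ whenever $I$ is a nonzero proper
strongly stable ideal of the polynomial ring $S$, and for every nonzero module
of finite length.

Here we treat the whole category. There are four topics:
\begin{itemize}
\item[1.] Resolutions: the minimal free resolution of any shift module,
\item[2.] A converse: the exact class of modules with such a resolution,
\item[3.] Betti tables: which ones occur, and the degree of expansion,
\item[4.] Duals: local cohomology from the resolution of the dual module.
\end{itemize}

\medskip
\noindent {\bf 1. Resolutions.} Let $M$ be a multigraded module, $\bd$ a
multidegree, and $x_b$ the last variable dividing $x^\bd$. Define $R_\bd$ and
$G_\bd$ by the exact sequence
\[ 0 \to R_\bd \to M_{\bd-\be_b} \xrightarrow{\ x_b\ } M_\bd \to G_\bd \to 0, \]
and put $G_\bz = M_\bz$, $R_\bz = 0$. Rear torsion-free means that all $R_\bd$
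vanish. Let $E_\bd$ be the span of $x_1, \ldots, x_{b-1}$, with $E_\bz = 0$.
In short form our main result is the following.

\medskip
\noindent {\bf Theorem \ref{thm:main}.} {\em Every shift module has an explicit
minimal free resolution with terms}
\[ F_i = \bigoplus_{\bd} S \te_k \Bigl( {\textstyle\bigwedge^i} E_\bd \te G_\bd
 \ \oplus\ {\textstyle\bigwedge^{i-1}} E_\bd \te R_\bd \Bigr). \]

\medskip
So all Betti numbers are determined by the multigraded Hilbert function and the
rank of one linear map in each multidegree. The differential is given in
\eqref{eq:dG} and \eqref{eq:dR}. It has components from the $R$'s to the $G$'s
and also from the $G$'s to the $R$'s. When the $R$'s vanish we recover the
complex of \cite{Fl}.

As in Sk\"oldberg \cite{Sk}, we start from the two-sided Koszul complex and
cancel a contractible part. His theorem does not cover shift modules: the
modules he treats are componentwise linear, and already $S/(x_1^2)$ is not. Our
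additional step is a change of basis, built from the shift maps, after which the
Koszul differential of $M$ consists only of multiplication by the last variable.

\medskip
\noindent {\bf 2. A converse.} The construction needs only three identities for
the shifts out of the last variable. We call a module \emph{rear stable} if it
has maps satisfying these. Besides shift modules this includes all quotients
$J/I$ of stable ideals. The class cannot be enlarged:

\medskip
\noindent {\bf Theorem \ref{thm:converse}.} {\em For any multigraded module the
multigraded ranks of the $F_i$ above are upper bounds for its Betti numbers.
Equality holds for all $i$ iff it holds for $i = 0,1$, iff the module is rear
stable.}

\medskip
\noindent {\bf 3. Betti tables.} In finitely many variables, a finitely
generated shift module has a filtration whose quotients are degree shifts of
rings $S/J$ with $J$ strongly stable, and along which the Betti numbers add up.
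This describes all Betti tables of such modules, Theorem \ref{thm:tables}. By
\cite[Theorem 6.12]{Fl} such a module is expanded from its part of degree
$\leq n$ for some $n$, and the regularity leaves two possibilities for the least
$n$. Theorem \ref{thm:expand} reads this $n$ off from the spaces $G_\bd$ and
$R_\bd$.

\medskip
\noindent {\bf 4. Duals.} For a strongly stable ideal $I$, Shibata and Yanagawa
\cite[Section 3]{SY} express the Hilbert series of the local cohomology of $S/I$
by the Betti numbers of the dual ideal. We show for every finitely generated
shift module $M$ that each nonzero multigraded piece of its local cohomology is
dual to one of the spaces $G_\bc$ or $R_\bc$ of the dual module $M^\vee$,
Theorem \ref{thm:lc}. In particular $\pd M = \reg M^\vee$, and $M$ is
Cohen-Macaulay iff $M^\vee$ has a linear resolution.

\medskip
The article has two parts.

\noindent {\bf Part 1.} Section \ref{sec:rear} introduces rear stable modules.
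Section \ref{sec:res} constructs their resolutions, and Section
\ref{sec:converse} proves the converse.

\medskip
\noindent {\bf Part 2.} Section \ref{sec:tables} treats Betti tables and
expansion. Section \ref{sec:duals} computes local cohomology.

\part{Resolutions}

\section{Rear stable modules} \label{sec:rear}

We fix notation, recall shift modules, and isolate the part of their structure
which the resolution uses.

\subsection{Rear maps}
Let $k$ be a field, $m \in \NN \cup \{\infty\}$, and $[m] = \{1, \ldots, m\}$,
where $[\infty] = \NN$. Let $S = k[x_{[m]}]$ be the polynomial ring in the $x_i$,
$i \in [m]$, and $\mm$ the ideal generated by the variables. A \emph{degree} is a
sequence $\bd = (d_i)_{i \in [m]}$ of non-negative integers with finite sum
$|\bd|$. The unit vectors are $\be_i$, and $\be_A = \sum_{i \in A} \be_i$. A
\emph{module} is an $S$-module $M = \bigoplus M_\bd$ graded by these degrees, with
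each $M_\bd$ finite dimensional. Its Betti numbers are
$\beta_{i,\ba}(M) = \dim_k \Tor_i^S(M,k)_\ba$.

For $\bd \neq \bz$ let $\max(\bd)$ be the largest $b$ with $d_b > 0$, and put
$\bd^- = \bd - \be_{\max(\bd)}$. We set $\max(\bz) = 0$ and $\max \emptyset = 0$.

\begin{definition}
For $\bd \neq \bz$ the \emph{rear map} $\rho_\bd : M_{\bd^-} \to M_\bd$ is
multiplication by $x_{\max(\bd)}$. The rear map $\rho_\bz$ is $0 \to M_\bz$. Put
\[ G_\bd = G_\bd(M) = \coker \rho_\bd, \qquad R_\bd = R_\bd(M) = \ker \rho_\bd. \]
A pair $(A,\bd)$, with $A \subseteq [m]$, is \emph{admissible} if
$j < \max(\bd)$ for all $j \in A$. The \emph{Eliahou-Kervaire numbers} of $M$ are
\[ \kappa_{i,\ba}(M) = \sum_{|A| = i} \dim_k G_\bd + \sum_{|A| = i-1} \dim_k R_\bd, \]
where both sums run over admissible pairs $(A,\bd)$ with $\bd + \be_A = \ba$.
\end{definition}

\subsection{Shift modules}
Use the conventions $\be_\infty = \bz$ and $d_\infty = \infty$. A \emph{shift
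module} \cite[Sections 6 and 7]{Fl} is a module with linear maps
\[ s_{p,q} : M_\bd \to M_{\bd + \be_p - \be_q}, \qquad
   p < q \text{ in } [m] \cup \{\infty\}, \]
which are zero if $d_q = 0$, such that $s_{p,\infty}$ is multiplication by $x_p$,
such that $s_{p,r} s_{r,q} = s_{p,q}$, and such that $s_{p,q}$ and $s_{p',q'}$
commute on $M_\bd$ when $d_q, d_{q'} > 0$. The basic example is $S$, with
$s_{p,q}(x^\bd) = x^{\bd + \be_p - \be_q}$ for $d_q > 0$. Its shift submodules
are the strongly stable ideals.

\begin{definition}
A module $M$ is \emph{rear stable} if for each degree $\bd$ and each
$1 \leq j < b = \max(\bd)$ there is a linear map
$t_j : M_\bd \to M_{\bd + \be_j - \be_b}$, such that for $u \in M_\bd$,
$v \in M_{\bd^-}$ and $i,j < b$:
\begin{align}
 t_j(x_b v) &= x_j v, \tag{R1} \label{R1} \\
 x_b\, t_j(u) &= x_j u, \tag{R2} \label{R2} \\
 x_i\, t_j(u) &= x_j\, t_i(u). \tag{R3} \label{R3}
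\end{align}
\end{definition}

By \eqref{R2}, a rear stable module has $G_\bd = (M/\mm M)_\bd$.

\begin{lemma} \label{lem:stable}
a. Every shift module is rear stable.

b. If $I \subseteq J$ are stable monomial ideals, then $J/I$ is rear stable.
\end{lemma}

\begin{proof}
a. Take $t_j = s_{j,b}$. Then \eqref{R1} is the relation
$s_{j,b} s_{b,\infty} = s_{j,\infty}$. As $d_b > 0$, these two maps commute on
$M_\bd$, which gives \eqref{R2}. Let $i < j < b$. The degree of $s_{j,b}u$ has
positive $j$'th coordinate, so
\[ x_i s_{j,b} u = s_{i,j}(x_j s_{j,b} u) = x_j s_{i,j} s_{j,b} u = x_j s_{i,b} u. \]

b. The stable ideals are by definition the monomial ideals preserved by the maps
$t_j$ of $S$. So these maps pass to $J/I$.
\end{proof}

\section{The minimal free resolution} \label{sec:res}

In this section $M$ is a rear stable module. We first write down the complex,
and then obtain it as a quotient of a larger resolution.

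\subsection{The complex}
For each $\bd$ choose a complement of the image of $\rho_\bd$ in $M_\bd$, and
identify it with $G_\bd$. For $\bd \neq \bz$ also choose a decomposition
$M_{\bd^-} = R_\bd \oplus C_\bd$. No compatibility between these choices is
required. For $\bd \neq \bz$ each $w \in M_\bd$ is then uniquely
\[ w = g(w) + x_{\max(\bd)}\, \sigma(w), \qquad g(w) \in G_\bd, \quad
 \sigma(w) \in C_\bd. \]
Define free $S$-modules, with sums over admissible pairs $(A,\bd)$,
\[ F_i = \bigoplus_{|A| = i} S \te_k G_\bd \ \oplus
 \bigoplus_{|A| = i-1} S \te_k R_\bd. \]
In the summands of $(A,\bd)$ we write $(A \mid u)$ for $1 \te u$ when
$u \in G_\bd$, and $[A \mid v]_\bd$ for $1 \te v$ when $v \in R_\bd$. Both
symbols have degree $\bd + \be_A$. We extend the second linearly to all
$v \in M_{\bd^-}$ by
\[ [A \mid v]_\bd = 0 \quad \text{for } v \in C_\bd. \]
For $j \in A$ let $\ep(j,A) = (-1)^{|\{i \in A \,:\, i < j\}|}$.

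Now let $A \subseteq [m]$ be any finite set and $w \in M_\bc$. Write
$x^\bc = x_{b_1} \cdots x_{b_n}$ with $b_1 \leq \cdots \leq b_n$, and for
$0 \leq q \leq n$ put
\[ \bc_q = \be_{b_1} + \cdots + \be_{b_q}, \qquad
 w_q = \sigma^{n-q}(w) \in M_{\bc_q}, \qquad z_q = x_{b_{q+1}} \cdots x_{b_n}. \]
Let $h = \max A$, and let $\ell$ be the number of indices $q$ with $b_q \leq h$.
Define an element of $F_{|A|}$ of degree $\bc + \be_A$ by
\begin{equation} \label{eq:pi}
 \pi(A,w) = z_\ell\, \theta + \sum_{q = \ell+1}^n z_q \Bigl( (A \mid g(w_q)) +
 \sum_{j \in A} \ep(j,A)\, [A \sm j \mid t_j w_q]_{\bc_q + \be_j} \Bigr),
\end{equation}
where
\[ \theta = \begin{cases} (\emptyset \mid w_0), & A = \emptyset, \\
 \ep(h,A)\, [A \sm h \mid w_\ell]_{\bc_\ell + \be_h}, & A \neq \emptyset.
 \end{cases} \]
All symbols here are defined, since $\max(\bc_q) > h$ for $q > \ell$ and
$\max(\bc_\ell) \leq h$.

Finally, for $(A,\bd)$ admissible, $b = \max(\bd)$, $u \in G_\bd$ and
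$v \in R_\bd$, put
\begin{align}
 \partial (A \mid u) &= \sum_{j \in A} \ep(j,A) \Bigl( x_j\, (A \sm j \mid u)
   - x_b\, \pi(A \sm j,\, t_j u) \Bigr), \label{eq:dG} \\
 \partial [A \mid v]_\bd &= x_b\, \pi(A,v)
   - \sum_{j \in A} \ep(j,A)\, x_j\, [A \sm j \mid v]_\bd. \label{eq:dR}
\end{align}

\begin{theorem} \label{thm:main}
Let $M$ be any shift module, or more generally any rear stable module. Then
$(F_\bullet, \partial)$, with the augmentation $(\emptyset \mid u) \mapsto u$, is
a minimal free resolution of $M$. In particular
$\beta_{i,\ba}(M) = \kappa_{i,\ba}(M)$ for all $i$ and $\ba$.
\end{theorem}

For the grading by total degree this says
\begin{equation} \label{eq:betti}
 \beta_{i,i+p}(M) = \sum_{|\bd| = p} \binom{\max(\bd)-1}{i} \dim_k G_\bd
 + \sum_{|\bd| = p+1} \binom{\max(\bd)-1}{i-1} \dim_k R_\bd,
\end{equation}
where for $\bd = \bz$ one reads $0$ for $\max(\bd) - 1$.

\subsection{A change of basis in the Koszul complex}
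Let $\Lambda$ be the exterior algebra on generators $\xi_j$ of degree $\be_j$,
$j \in [m]$, and $\xi_A$ the product of the $\xi_j$, $j \in A$, in increasing
order. Let $K_i = S \te_k \Lambda^i \te_k M$. It is a free $S$-module by the
left factor, and we mark this action with a dot. Define $S$-linear maps
\[ \delta(\xi_A \te w) = \sum_{j \in A} \ep(j,A)\, x_j \cdot \xi_{A \sm j} \te w,
 \qquad \mu(\xi_A \te w) = \sum_{j \in A} \ep(j,A)\, \xi_{A \sm j} \te x_j w. \]
With the differential $D = \delta - \mu$, the complex $K_\bullet$ is a free
resolution of $M$, compare \cite[Lemma 1]{Sk}. Indeed, for $m$ finite it is the
Koszul complex on $S \te_k M$ of the operators $x_j \te 1 - 1 \te x_j$.
Eliminating one variable at a time, we see that these form a regular sequence
with quotient $M$. The case $m = \infty$ follows, because each degree involves
only finitely many variables.

For $(A,\bd)$ admissible, $b = \max(\bd)$, $u \in M_\bd$ and (if $\bd \neq \bz$)
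$v \in M_{\bd^-}$, define elements of $\Lambda \te M$:
\begin{align*}
 Y_\bd(A,v) &= \xi_b \xi_A \te v, \\
 X(A,u) &= \xi_A \te u - \sum_{j \in A} \ep(j,A)\, Y_{\bd + \be_j}(A \sm j,\, t_j u).
\end{align*}
If $(A,\bc)$ is not admissible, then $A \neq \emptyset$ and
$h = \max A \geq \max(\bc)$. For $w \in M_\bc$ we then have
\begin{equation} \label{eq:nonadm}
 \xi_A \te w = \ep(h,A)\, Y_{\bc + \be_h}(A \sm h,\, w).
\end{equation}
So the spaces $Y_\bd(A,M_{\bd^-})$ are exactly the summands $\xi_{A'} \te M_\bc$
with $(A',\bc)$ not admissible, each occurring once. Modulo these $X(A,u)$ is
$\xi_A \te u$. Hence the maps $X(A,-)$ and $Y_\bd(A,-)$ are injective and
\begin{equation} \label{eq:decomp}
 \Lambda \te M = \bigoplus_{(A,\bd) \text{ admissible}}
 X(A,M_\bd) \oplus Y_\bd(A,M_{\bd^-}),
\end{equation}
the second summand being absent for $\bd = \bz$.

\begin{lemma} \label{lem:D}
With the notation above,
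\begin{align}
 D X(A,u) &= \sum_{j \in A} \ep(j,A) \bigl( x_j \cdot X(A \sm j, u)
   - x_b \cdot \xi_{A \sm j} \te t_j u \bigr), \label{eq:DX} \\
 D Y_\bd(A,v) &= x_b \cdot \xi_A \te v
   - \sum_{j \in A} \ep(j,A)\, x_j \cdot Y_\bd(A \sm j, v) - X(A, x_b v).
   \label{eq:DY}
\end{align}
\end{lemma}

\begin{proof}
The first two terms of \eqref{eq:DY} are $\delta Y_\bd(A,v)$. Further
\begin{equation} \label{eq:muY}
 \mu Y_\bd(A,v) = \xi_A \te x_b v
 - \sum_{j \in A} \ep(j,A)\, Y_{\bd + \be_j}(A \sm j,\, x_j v),
\end{equation}
which is $X(A,x_b v)$ by \eqref{R1}. This proves \eqref{eq:DY}.

For distinct $i,j \in A$ put $\ep_{ji} = \ep(j,A)\, \ep(i, A \sm j)$, so that
$\ep_{ij} = -\ep_{ji}$. By \eqref{eq:muY},
\begin{equation} \label{eq:muX}
 \mu X(A,u) = \sum_{j} \ep(j,A)\, \xi_{A \sm j} \te (x_j u - x_b t_j u)
 + \sum_{i \neq j} \ep_{ji}\, \xi_b \xi_{A \sm \{i,j\}} \te x_i t_j u.
\end{equation}
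The first sum is zero by \eqref{R2} and the second by \eqref{R3}. Lastly
\begin{align*}
 \delta X(A,u) = {} & \sum_i \ep(i,A)\, x_i \cdot \xi_{A \sm i} \te u
 + \sum_{i \neq j} \ep_{ji}\, x_i \cdot \xi_b \xi_{A \sm \{i,j\}} \te t_j u \\
 & - \sum_j \ep(j,A)\, x_b \cdot \xi_{A \sm j} \te t_j u.
\end{align*}
Since $\ep_{ji} = -\ep(i,A)\, \ep(j, A \sm i)$, the first line equals
$\sum_i \ep(i,A)\, x_i \cdot X(A \sm i, u)$. This proves \eqref{eq:DX}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(A,\bd)$ run through the admissible pairs, and $u$, $v$, $v'$ through bases
of $G_\bd$, $R_\bd$, $C_\bd$ respectively. Consider the homogeneous elements
\begin{equation} \label{eq:basis}
 X(A,u), \qquad Y_\bd(A,v), \qquad Y_\bd(A,v'), \qquad D Y_\bd(A,v').
\end{equation}
By \eqref{eq:DY} the last is congruent to $-X(A,x_b v')$ modulo $\mm K$. Now
$x_b$ is injective on $C_\bd$ and $M_\bd = G_\bd \oplus x_b C_\bd$. So by
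\eqref{eq:decomp} the elements \eqref{eq:basis} reduce to a basis of
$K/\mm K = \Lambda \te M$. By the graded Nakayama lemma they generate the free
module $K$, and comparing dimensions in each degree shows that they are an
$S$-basis.

Let $L$ be the submodule generated by the elements of the last two kinds. It is
a subcomplex, and a direct sum of complexes $0 \to S \xrightarrow{1} S \to 0$.
Hence $K/L$ is a free resolution of $M$. We identify its terms with the $F_i$ by
letting $(A \mid u)$ and $[A \mid v]_\bd$ be the classes of $X(A,u)$ and
$Y_\bd(A,v)$. The class of $Y_\bd(A,v)$ is then $[A \mid v]_\bd$ for all
$v \in M_{\bd^-}$, since both vanish on $C_\bd$.

We claim that the class of $\xi_A \te w$ is $\pi(A,w)$, for every finite $A$ and
$w \in M_\bc$. If $(A,\bc)$ is not admissible, this is \eqref{eq:nonadm}. If
$A = \emptyset$ and $\bc = \bz$, it is clear. In the remaining case $(A,\bc)$ is
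admissible and $b = \max(\bc) \geq 1$. As $\sigma(w) \in C_\bc$, equation
\eqref{eq:DY} gives
\[ X(A, x_b \sigma(w)) \equiv x_b \cdot \xi_A \te \sigma(w) \pmod L. \]
Using $w = g(w) + x_b \sigma(w)$ and the definition of $X(A,w)$, we get
\[ \xi_A \te w \equiv X(A,g(w))
 + \sum_{j \in A} \ep(j,A)\, Y_{\bc + \be_j}(A \sm j,\, t_j w)
 + x_b \cdot \xi_A \te \sigma(w) \pmod L. \]
The first two terms give the summand $q = n$ of \eqref{eq:pi}. By induction on
$|\bc|$ the last term gives $x_b\, \pi(A,\sigma(w))$, which is the rest of
\eqref{eq:pi}. This proves the claim.

For $v \in R_\bd$ we have $x_b v = 0$. So \eqref{eq:DX} and \eqref{eq:DY} become
\eqref{eq:dG} and \eqref{eq:dR} in $K/L$. Each term of these formulas has a
variable as a factor, and so the resolution is minimal.
\end{proof}

\subsection{Examples}

\begin{example}
Let $M$ be a rear torsion-free shift module. All symbols in square brackets
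vanish. Then $\pi(A,w)$ arises by writing $w = \sum_q z_q\, g(w_q)$, with
$g(w_0) = w_0$, attaching $A$ to each generator, and dropping the symbols that
are not admissible. Up to a global sign, \eqref{eq:dG} is the differential of
\cite[Section 14]{Fl}.
\end{example}

\begin{example}
Let $M = J/I$ with $I \subseteq J$ stable. A monomial $x^\bd \neq 1$ of a stable
ideal is a minimal generator iff $x^{\bd^-}$ is outside the ideal. So
$G_\bd \neq 0$ iff $x^\bd$ is a minimal generator of $J$ but not of $I$, and
$R_\bd \neq 0$ iff it is a minimal generator of $I$ but not of $J$.

Take $J = (x_1,x_2,x_3^2)$ and $I = (x_1^2, x_1x_2, x_1x_3)$. The total Betti
numbers are $(3,3,1,0) + (0,3,3,1) = (3,6,4,1)$. For $u = x_3^2$ we have
$t_1 u = 0$ and $t_2 u = x_2x_3$, and
\[ \partial(\{1,2\} \mid u) = x_1 (\{2\} \mid u) - x_2 (\{1\} \mid u)
 + x_3^2\, (\{1\} \mid x_2) + x_3^2\, [\emptyset \mid x_1]_{\be_1 + \be_2}. \]
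The last term shows that the symbols $(A \mid u)$ need not span a subcomplex.
\end{example}

\begin{remark}
For $M = S/I$ with $I$ stable, the elements $Y_\bd(A,v)$ with $v \in R_\bd$ are
the Koszul cycles of Aramova and Herzog \cite{AH}. Passing from $K$ to $K/L$ is
the cancellation of algebraic Morse theory, as used in \cite{Sk} and
\cite{AFSS}.
\end{remark}

\section{The range of the Eliahou-Kervaire formula} \label{sec:converse}

The numbers $\kappa_{i,\ba}$ make sense for every module. We show that the maps
$t_j$ can be recovered whenever these numbers count the generators and the
relations correctly.

\begin{theorem} \label{thm:converse}
For every module $M$ we have $\beta_{i,\ba}(M) \leq \kappa_{i,\ba}(M)$. The
following are equivalent.
\begin{itemize}
\item[a.] $M$ is rear stable.
\item[b.] $\beta_{i,\ba}(M) = \kappa_{i,\ba}(M)$ for all $i$ and all $\ba$.
\item[c.] $\beta_{i,\ba}(M) = \kappa_{i,\ba}(M)$ for $i = 0,1$ and all $\ba$.
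\end{itemize}
\end{theorem}

\begin{proof}
For $\ba = \bz$ the two numbers always agree. Let $\ba \neq \bz$ and
$b = \max(\ba)$. Let $T$ be the degree $\ba$ part of the Koszul complex
$(\Lambda \te M, \mu)$, so $H_i(T) = \Tor_i^S(M,k)_\ba$. The definition of
$Y_\bd$ and the formulas \eqref{eq:nonadm} and \eqref{eq:muY} hold for any
module. Summing over the admissible pairs with $\bd + \be_A = \ba$, all of which
have $\max(\bd) = b$, we get subcomplexes $T' \subseteq T'' \subseteq T$:
\begin{align*}
 T &= \textstyle\bigoplus\, Y_\bd(A,M_{\bd^-}) \oplus (\xi_A \te M_\bd), \\
 T'' &= \textstyle\bigoplus\, Y_\bd(A,M_{\bd^-}) \oplus (\xi_A \te x_b M_{\bd^-}), \\
 T' &= \textstyle\bigoplus\, Y_\bd(A,R_\bd).
\end{align*}
By \eqref{eq:muY}, $T''/T'$ is the mapping cone of an isomorphism, induced by
$x_b$, and so it is exact. Hence there are exact sequences
\begin{equation} \label{eq:exact}
 H_i(T') \to H_i(T) \to H_i(T/T'').
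\end{equation}
Since $\kappa_{i,\ba} = \dim T'_i + \dim (T/T'')_i$, the inequality follows.

Theorem \ref{thm:main} shows that a implies b, and clearly b implies c. Assume c.
Equality for $i = 0$ says that
\begin{equation} \label{eq:c0}
 (\mm M)_\ba = x_{\max(\ba)} M_{\ba^-} \quad \text{for all } \ba \neq \bz.
\end{equation}
The space $T'_1 = \xi_b \te R_\ba$ consists of cycles. By \eqref{eq:exact},
equality for $i = 1$ forces it to inject into $H_1(T)$. That is,
\begin{equation} \label{eq:c1}
 \text{if } z \in R_\ba \text{ and } \xi_{\max(\ba)} \te z
 \text{ is in the image of } \mu, \text{ then } z = 0.
\end{equation}

Now fix $\bd$ and $j < b = \max(\bd)$. For $v \in R_\bd$ we have
$x_j v \in R_{\bd + \be_j}$ and $\mu(\xi_b \xi_j \te v) = -\xi_b \te x_j v$. So
$x_j v = 0$ by \eqref{eq:c1}. Therefore \eqref{R1} gives a well-defined map $t_j$
on $x_b M_{\bd^-}$, and it satisfies \eqref{R2} there. By \eqref{eq:c0} for
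$\ba = \bd + \be_j$, we may extend $t_j$ linearly to $M_\bd$ so that \eqref{R2}
holds.

Let $i < j < b$ and $u \in M_\bd$, and put $z = x_j t_i u - x_i t_j u$. By
\eqref{R2} we have $x_b z = 0$, so $z \in R_{\bd + \be_i + \be_j}$. Formula
\eqref{eq:muX}, whose derivation uses no property of the $t_j$, together with
\eqref{R2} gives $\mu X(\{i,j\},u) = \xi_b \te z$. So $z = 0$ by \eqref{eq:c1},
and this is \eqref{R3}.
\end{proof}

\begin{example}
Equality for $i = 0$ does not suffice. Let $m = 3$ and $\lambda \in k$. Let $M$
have as basis elements $v_1,v_2,v_3$ of degrees $\be_1,\be_2,\be_3$, and the six
quadratic monomials. The latter are killed by $\mm$, and $x_i v_j = x_ix_j$,
except that $x_1 v_2 = \lambda x_1x_2$. The rear maps do not depend on $\lambda$.
We have $\beta_{0,\ba} = \kappa_{0,\ba}$ for all $\ba$, and
$\kappa_{1,(1,1,1)} = 1$. In degree $(1,1,1)$ the Koszul complex is a
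$3 \times 3$ matrix with determinant $\pm(\lambda - 1)$. So $M$ is rear stable
only for $\lambda = 1$, when it is $\mm/\mm^3$.
\end{example}

\begin{example}
An action of the Borel group is no substitute for the shift maps. For
$2 \leq m < \infty$ the module $\bigoplus_{j} S(-\be_j)$ is even
$GL(m)$-equivariant. It is free, but $\kappa_{1,\be_1+\be_2} > 0$.
\end{example}

\begin{remark}
For a quasi-stable ideal the $\kappa_{i,\ba}$ are the ranks in Seiler's
resolution, which he shows is minimal iff the ideal is stable
\cite[Section 8]{Sei}. Conca, Herzog and Hibi \cite{CHH} bound the Betti numbers
of a graded module by its generic annihilator numbers, and prove that equality in
one homological degree passes to all higher ones. Theorem \ref{thm:converse} is
of the same kind, but it concerns the given coordinates and the multigrading.
\end{remark}

\part{Finitely generated shift modules}

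From now on $m$ is finite and modules are finitely generated. Write
$\bar d_i = d_1 + \cdots + d_i$. The strongly stable order on degrees is
\[ \bd \lest \bc \quad \text{iff} \quad \bar d_i \leq \bar c_i
 \text{ for all } i \in [m]. \]
By \cite[Appendix B]{Fl} a shift module is the same as a representation of this
poset. So there are \emph{structure maps} $M_\bd \to M_\bc$ for
$\bd \lest \bc$, compatible with composition, and the shift maps and the
multiplications by monomials are instances of these. A monomial ideal is strongly
stable iff its set of degrees is upward closed.

\section{Betti tables and expansion} \label{sec:tables}

We use the resolution to compare an arbitrary shift module with cyclic ones, and
then to find the finite part from which it is expanded.

\subsection{The possible Betti tables}
Call an $S$-module \emph{elementary} if it is isomorphic to $(S/J)(-\bd)$, where
$J \neq S$ is a strongly stable ideal, possibly zero, which contains $x_j$ for all
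$j < \max(\bd)$. Its Betti numbers are given by the classical formula of
\cite{EK}.

\begin{theorem} \label{thm:tables}
a. Every elementary module admits the structure of a shift module.

b. Every shift module $M$ has a filtration
$0 = M^0 \subseteq \cdots \subseteq M^s = M$ by shift submodules with elementary
quotients, such that for all $i$ and $\ba$
\[ \beta_{i,\ba}(M) = \sum_{r=1}^s \beta_{i,\ba}(M^r/M^{r-1}). \]

Thus the multigraded Betti tables of shift modules are exactly the finite sums of
those of elementary modules. The $\ZZ$-graded ones are exactly the finite sums of
the tables of $(S/J)(-n)$, with $J$ strongly stable and $n \geq 0$.
\end{theorem}

\begin{proof}
a. The case $\bd = \bz$ is clear, so let $b = \max(\bd) \geq 1$. Put
$\Omega = \{\bd + \ba \mid x^\ba \notin J\}$. Suppose $x^\ba \notin J$ and
$\bd \lest \bc \lest \bd + \ba$. For $j < b$ we have $a_j = 0$, so $c_j = d_j$ for
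these $j$, and then $c_b \geq d_b$. Thus $\bc - \bd$ has non-negative coordinates.
Since $\bc - \bd \lest \ba$, we get $x^{\bc - \bd} \notin J$, and so
$\bc \in \Omega$.

Let $P$ be the strongly stable ideal spanned by the $x^\bc$ with
$\bd \lest \bc$. By the above, those with $\bc \notin \Omega$ span a strongly
stable ideal $P'$. The shift module $P/P'$ is generated by $x^\bd$ and has
annihilator $J$.

b. Take minimal homogeneous generators $u_1, \ldots, u_s$ of $M$. Order them by
increasing total degree, and within one total degree by decreasing lexicographic
order of their degrees. Let $M^r = Su_1 + \cdots + Su_r$, and let $\bd$ be the
degree of $u_r$. For $p < q \leq m$ the element $s_{p,q} u_r$ has the same total
degree as $u_r$ and a lexicographically larger degree, so it lies in $M^{r-1}$.
Compatibility of the structure maps gives
\begin{equation} \label{eq:shiftprod}
 s_{p,q}(x^\ba u_r) = \begin{cases}
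  x^{\ba + \be_p - \be_q} u_r, & a_q > 0, \\
  x^\ba s_{p,q} u_r, & d_q > 0, \\
  0, & a_q = d_q = 0. \end{cases}
\end{equation}
So each $M^r$ is a shift submodule. The quotient $Q = M^r/M^{r-1}$ is
$(S/J)(-\bd)$ for a proper monomial ideal $J$, which is strongly stable by the
first case of \eqref{eq:shiftprod}. For $j < b = \max(\bd)$ we have
$x_j u_r = x_b s_{j,b} u_r \in M^{r-1}$. Hence $Q$ is elementary.

The snake lemma gives, for each degree $\bc$, an exact sequence
\[ 0 \to R_\bc(M^{r-1}) \to R_\bc(M^r) \to R_\bc(Q) \to
 G_\bc(M^{r-1}) \xrightarrow{\iota} G_\bc(M^r) \to G_\bc(Q) \to 0. \]
Here $\iota$ is a graded piece of $M^{r-1}/\mm M^{r-1} \to M^r/\mm M^r$. It is
injective because $u_1, \ldots, u_r$ generate $M^r$ minimally. So the dimensions
of both $G_\bc$ and $R_\bc$ add up along the filtration. By Theorem
\ref{thm:main} so do the Betti numbers.

For the last statement note that $\bd = n\be_1$ puts no condition on $J$.
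\end{proof}

The form of the differential also has a consequence for linearity. Modules with
the following property are studied in general in \cite{Is}.

\begin{corollary}
The first syzygy module of a rear stable module, in particular of a shift module,
is componentwise linear.
\end{corollary}

\begin{proof}
Order the degrees totally by letting $\bc \prec \bd$ if the last nonzero
coordinate of $\bd - \bc$ is positive. The elements $\pi(\cdot,\cdot)$ in
\eqref{eq:dG} and \eqref{eq:dR} have degree $\bd + \be_A - \be_b$. So they only
involve symbols of pairs $(A',\bc)$ with $\bc \prec \bd$. This gives a finite
filtration of $F_\bullet$, and also of its linear part, the complex obtained by
erasing all matrix entries of degree $\geq 2$. The quotients are sums of Koszul
complexes on variables $x_1, \ldots, x_{b-1}$, starting in homological degree $0$
or $1$. Hence the linear part is exact in homological degrees $\geq 2$. By the
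theorem of R\"omer and Yanagawa, see \cite[Theorem 5.6]{IR}, a finitely generated
graded $S$-module is componentwise linear iff the linear part of its minimal
resolution is acyclic. Apply this to $F_{\geq 1}$.
\end{proof}

\subsection{The least degree of expansion} \label{subsec:expand}
Fix $n \geq 0$. Let $\tau(\bd)$ be the degree with partial sums
$\min(\bar d_i, n)$. So $x^{\tau(\bd)}$ is the product of the first
$\min(|\bd|,n)$ factors of $x^\bd$. The expansion \cite[Subsection 6.4]{Fl} of a
representation $V$ of the subposet $\{\bd : |\bd| \leq n\}$ is the shift module
$\bd \mapsto V_{\tau(\bd)}$. Thus $M$ is \emph{$n$-expanded} iff all structure
maps $M_{\tau(\bd)} \to M_\bd$ are bijective.

\begin{theorem} \label{thm:expand}
Let $M \neq 0$ be a shift module, and put
\[ n_G = \max\{|\bd| : G_\bd \neq 0\}, \qquad n_R = \max\{|\bd| : R_\bd \neq 0\}, \]
with $n_R = 0$ if all $R_\bd$ vanish. Then $\reg M = \max(n_G, n_R - 1)$, and $M$
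is $n$-expanded iff $n \geq \max(n_G,n_R)$. So the least such $n$ is
$\reg M + 1$ if $n_R > n_G$, and $\reg M$ otherwise. In particular it depends only
on the multigraded $S$-module $M$, and not on the shift maps.
\end{theorem}

\begin{proof}
By \eqref{eq:betti} the numbers $n_G$ and $n_R$ are finite and the regularity is
as stated. The map $M_{\tau(\bd)} \to M_\bd$ is a composition of rear maps
$\rho_\bc$ with $|\bc| > n$. Conversely, if $|\bd| > n$ then
$\tau(\bd^-) = \tau(\bd)$. So $M$ is $n$-expanded iff $\rho_\bd$ is bijective
whenever $|\bd| > n$.
\end{proof}

\begin{remark}
In the statement of \cite[Theorem 6.12]{Fl} the second possibility is printed as
$\reg M - 1$, while the proof there gives $\reg M + 1$. The $\ZZ$-grading alone
cannot decide between the two cases. Over $k[x_1,x_2]$ the shift modules
$(x_1,x_2)/(x_1)$ and $(x_1)/(x_1^2)$ are isomorphic as $\ZZ$-graded modules, but
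the least $n$ is $1$ for the first and $2$ for the second.
\end{remark}

\section{Duals and local cohomology} \label{sec:duals}

We show that duality turns the rear maps of one module into the maps between
localizations of the other. This computes local cohomology.

\subsection{The dual module}
Fix $n \geq 1$. For a degree $\bd$ with $|\bd| \leq n$ define $\bd^\vee$ by
\[ y^{\bd^\vee} = \prod_{i \in [m],\ \bar d_i < n} y_{\bar d_i + 1}. \]
By \cite[Section 9]{Fl} this is an order reversing bijection from the monomials of
degree $\leq n$ in $k[x_{[m]}]$ to the monomials of degree $\leq m$ in
$k[y_{[n]}]$. Let $M$ be an $n$-expanded shift module. Its \emph{dual} $M^\vee$
is the $m$-expanded shift module over $k[y_{[n]}]$ with
\[ (M^\vee)_{\bd^\vee} = (M_\bd)^* \quad \text{for } |\bd| \leq n, \]
and with the transposed structure maps. We have $M^{\vee\vee} \cong M$. For
$M = S/I$ it is the strongly stable ideal dual to $I$.

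\subsection{Local cohomology}

\begin{theorem} \label{thm:lc}
Let $M$ be an $n$-expanded shift module and $\ba \in \ZZ^m$. Suppose that for
some $0 \leq p \leq m$
\begin{equation} \label{eq:shape}
 a_1, \ldots, a_p \geq 0, \qquad a_{p+1}, \ldots, a_m < 0, \qquad
 a_1 + \cdots + a_p < n.
\end{equation}
Put $y^\bc = y_{\bar a_1 + 1} \cdots y_{\bar a_p + 1}$. Then
\[ H^{m-p}_\mm(M)_\ba \cong G_\bc(M^\vee)^*, \qquad
   H^{m-p+1}_\mm(M)_\ba \cong R_\bc(M^\vee)^*, \]
and the other $H^i_\mm(M)_\ba$ are zero. If \eqref{eq:shape} holds for no $p$, then
$H^i_\mm(M)_\ba = 0$ for all $i$.
\end{theorem}

\begin{proof}
We use the degree $\ba$ part of the \v{C}ech complex. It has a summand
$(M_{x_Z})_\ba$ in cohomological degree $|Z|$ for each $Z \subseteq [m]$, where
$x_Z = \prod_{j \in Z} x_j$. This summand is the colimit over $t$ of the
$M_{\ba + t\be_Z}$. It is zero unless $Z$ contains $Z_0 = \{j \mid a_j < 0\}$, and
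we only consider such $Z$.

Let $q = \min Z$, with $q = m+1$ if $Z = \emptyset$. For large $t$ the degree
$\tau(\ba + t\be_Z)$ has partial sums
\[ \min(\bar a_1,n),\ \ldots,\ \min(\bar a_{q-1},n),\ n,\ \ldots,\ n. \]
Call this degree $\bd(q)$. Since $M$ is $n$-expanded,
$(M_{x_Z})_\ba = M_{\bd(q)}$, and the localization maps are the structure maps
between these spaces. In particular, enlarging $Z$ without changing its minimum
gives an isomorphism.

Let $p \leq m$ be maximal with $a_1, \ldots, a_p \geq 0$. Suppose $a_j \geq 0$ for
some $j > p+1$. Each $Z$ contains $p+1$, so adding $j$ to it does not change its
minimum. The complex is then the cone of an isomorphism, and is exact. We may
therefore assume $Z_0 = \{p+1, \ldots, m\}$.

If $p = 0$, the complex is $M_{\bd(1)}$ in cohomological degree $m$. As
$\bd(1)^\vee = \bz$, this space is $G_\bz(M^\vee)^*$, while $R_\bz = 0$.

Let $p \geq 1$. The sets $Z$ with $\min Z < p$ give a subcomplex. It is exact,
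since adding $p$ to such a set does not change its minimum. The quotient comes
from $Z_0$ and $Z_0 \cup \{p\}$, and is
\begin{equation} \label{eq:two}
 M_{\bd(p+1)} \longrightarrow M_{\bd(p)}
\end{equation}
in cohomological degrees $m-p$ and $m-p+1$. If $\bar a_p \geq n$, then
$\bd(p+1) = \bd(p)$ and this map is an isomorphism. If $\bar a_p < n$, then
$\bd(p+1)^\vee = \bc$ and $\bd(p)^\vee = \bc^-$. Up to sign \eqref{eq:two} is then
the transpose of the rear map $\rho_\bc$ of $M^\vee$. Its kernel is
$G_\bc(M^\vee)^*$ and its cokernel is $R_\bc(M^\vee)^*$.
\end{proof}

\begin{corollary} \label{cor:ER}
Let $M \neq 0$ be an $n$-expanded shift module.
\begin{itemize}
\item[a.] $H^{m-p}_\mm(M) \neq 0$ iff $\beta_{i,i+p}(M^\vee) \neq 0$ for some $i$.
\item[b.] $\pd M = \reg M^\vee$ and $\reg M = \pd M^\vee$.
\item[c.] $M$ is Cohen-Macaulay of codimension $p$ iff $M^\vee$ has a $p$-linear
resolution.
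\end{itemize}
\end{corollary}

\begin{proof}
The spaces $G_\bc(M^\vee)$ and $R_\bc(M^\vee)$ vanish for $|\bc| > m$, by Theorem
\ref{thm:expand}. Each monomial $y^\bc$ of degree at most $m$ arises from some
$\ba$ as in Theorem \ref{thm:lc}. So $H^{m-p}_\mm(M) \neq 0$ iff
$G_\bc(M^\vee) \neq 0$ for some $|\bc| = p$, or $R_\bc(M^\vee) \neq 0$ for some
$|\bc| = p+1$. Formula \eqref{eq:betti} for $M^\vee$ now gives part a.

The largest $p$ with $H^{m-p}_\mm(M) \neq 0$ is $m - \depth M = \pd M$, and the
smallest is $\codim M$. This gives part c and the first equality of b. The second
follows from $M^{\vee\vee} \cong M$.
\end{proof}

\begin{remark}
For $M = S/I$ the dual is an ideal, so only the spaces $G_\bc$ occur. The
$\ZZ$-graded form of this case, and part c for it, are in
\cite[Section 3]{SY}. Analyzing the \v{C}ech complex one multidegree at a time is
the method behind the formulas of Hochster and Takayama \cite{Ta}. Parts b and c
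of Corollary \ref{cor:ER} are the counterparts for shift modules of the theorems
of Terai \cite{Te} and of Eagon and Reiner \cite{ER} on Alexander duality. See
\cite{Ro} for squarefree modules.
\end{remark}

\end{document}
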